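# Characterising tractable VCSPs by the denominators of their linear programming relaxations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study linear programming relaxations of valued constraint satisfaction problems (VCSPs). Kolmogorov, Thapper and Živný (SICOMP'15) determined the constraint languages whose basic relaxation always has an integral optimum. Some further languages are known to have half-integral optima. In general, however, Průša and Werner (TPAMI'15) showed that the optima can be as complicated as those of an arbitrary linear program.

We prove that the boundary between bounded and unbounded denominators is the boundary of the VCSP dichotomy. For every language on the tractable side, each feasible relaxation that enforces marginal consistency on clusters of at most $r$ variables has an optimal solution with common denominator $N$, where $N$ depends only on $r$ and the domain size. This covers the basic relaxation and every fixed level of the Sherali–Adams hierarchy. For every language on the NP-hard side, some relaxations with clusters of constant size force exponentially large denominators. The upper bound comes from a polynomial-time algorithm that repeatedly passes to a finite cover of the instance and shrinks the domains.

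# 1 Introduction

In a *valued constraint satisfaction problem* (VCSP) one minimises a sum of cost functions, each depending on a few variables with a finite domain. Costs may be infinite, so the framework includes the ordinary constraint satisfaction problem (CSP). Fixing the set of permitted cost functions, called the *language*, gives problems such as minimum cut, vertex cover and linear equations over a finite field.

The complexity of these problems is now known. Kolmogorov and Živný [15] found a tractable class that combines symmetric tournament pairs with the MJN multimorphism, and this class turned out to describe all tractable conservative languages [16]. Finite-valued languages were classified in [22]. The general dichotomy follows from [17, 13] and the CSP dichotomy [8, 25].

Linear programming is the main tool in this area. Tractable finite-valued languages are solved by the basic LP relaxation, but many other tractable languages are not, including some from [15]. For linear equations, no fixed level of the Sherali–Adams hierarchy is exact [23]. It is therefore natural to ask whether tractability has any polyhedral meaning beyond the exact cases.

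We show that it does. The relaxations of a tractable language need not have integral optima, but they always have optima with bounded denominators. No language on the NP-hard side has this property.

**Related work** Exactness has been characterised for the basic relaxation [14] and for the Sherali–Adams hierarchy [23]. Half-integrality is classical for vertex cover [18] and quadratic pseudo-Boolean functions [9]. Iwata, Wahlström and Yoshida [12] obtained more examples from tractable discrete relaxations. For multiflows, the analogous question of bounded denominators is Karzanov's fractionality problem, studied by Hirai [10]. In the other direction, Průša and Werner [19] showed that the basic relaxation of unrestricted VCSPs can represent every rational polytope. We know of no earlier bound on denominators that covers all tractable languages.

**Contributions** We prove that every tractable language has relaxations with bounded denominators (Theorem 9), and that every other language has relaxations with exponential denominators (Theorem 10). We also characterise the languages, tractable or not, for which the basic relaxation alone has bounded denominators (Theorem 13).

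Several ingredients come from earlier work.

- The closure property of optimal supports is used by Thapper and Živný [23].
- Our two consistency notions come from the weak Prague instances of Barto and Kozik [3, 4]. The name *reversible* is taken from Brady and Mui [7]. Lemma 17 is the absorbing reduction of [3].
- The two kinds of splitting correspond to Zhuk's linear and polynomially complete reductions [25], and Proposition 20 is a form of a rectangularity property found in [3, 25].
- Completing partial bijections to obtain a finite cover is a standard device [21].
- The lower bound combines the gadgets of [17] and [1].

Our main steps are to restore the Prague property by a cover of bounded degree, and to show that reversibility survives when a domain is replaced by all the classes of a suitable congruence at once.

**Organisation of the paper** Section 2 gives the definitions and the published theorems that we use, and Section 3 states the results. Section 4 presents the algorithm behind the upper bound, and Section 5 proves it correct. Section 6 proves the remaining theorems.

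# 2 Background and notation

Let $D$ be a finite set of *labels*. A *cost function* is a map $f:D^m\to\mathbb Q_{\ge0}\cup\{\infty\}$, and $\operatorname{dom}f$ is the set of tuples of finite cost. A *language* $\Gamma$ is a finite set of cost functions on $D$.

**Definition 1.** *An instance $\mathcal I$ of $\mathsf{VCSP}(\Gamma)$ has a finite set of variables $V$ and a finite family of terms $T$. It asks for the minimum of*
$$\sum_{t\in T}f_t(x_{i(t,1)},\dots,x_{i(t,m_t)})$$
*over $x\in D^V$, where $f_t\in\Gamma$. Terms may be repeated.*

Operations on $D$ are applied to tuples componentwise. An operation is a *polymorphism* of $\Gamma$ if it preserves $\operatorname{dom}f$ for all $f\in\Gamma$.

**Definition 2.** *A probability distribution $\omega$ on $m$-ary polymorphisms is a* fractional polymorphism *of $\Gamma$ if*
$$\mathbb E_{g\sim\omega}\,f(g(x^1,\dots,x^m))\le\frac1m\sum_{j=1}^m f(x^j)$$
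*for all $f\in\Gamma$ and $x^1,\dots,x^m\in\operatorname{dom}f$. We write $\operatorname{supp}(\Gamma)$ for the set of operations that have positive probability in some fractional polymorphism.*

The set $\operatorname{supp}(\Gamma)$ is a clone: it contains the projections and is closed under composition [17, 23]. An operation $w$ of arity $n\ge2$ is *cyclic* if $w(x_1,\dots,x_n)=w(x_2,\dots,x_n,x_1)$. We say that $\Gamma$ satisfies the *cyclic condition* if $\operatorname{supp}(\Gamma)$ contains a cyclic operation.

**Theorem 3** ([17, 13, 8, 25]). *If $\Gamma$ satisfies the cyclic condition, then $\mathsf{VCSP}(\Gamma)$ is solvable in polynomial time. Otherwise it is NP-hard.*

We use this theorem only to interpret our results. The relaxations that we consider are the usual ones from inference in graphical models; see for example [20].

**Definition 4.** *A* cluster *is a finite list of variables, possibly with repetitions. A* labelling *of a cluster gives a label to each entry. A* cluster relaxation *of $\mathcal I$ is specified by:*

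- *a finite family of clusters;*
- *arcs $u\to v$ between clusters, each identifying every entry of $v$ with an entry of $u$ that holds the same variable;*
- *an assignment of every term to a cluster, identifying each of its arguments with an entry that holds the same variable.*

*Let $f_u$ be the sum of the terms assigned to $u$, viewed as a function of the labelling of $u$. The relaxation minimises $\sum_u\mathbb E_{x\sim\lambda_u}f_u(x)$ over probability distributions $\lambda_u$ on $\operatorname{dom}f_u$, subject to $\lambda_v$ being the marginal of $\lambda_u$ for every arc $u\to v$. Its* width *is the largest length of a cluster.*

A solution is *$1/N$-integral* if all its probabilities are multiples of $1/N$. A family of relaxations has *bounded fractionality* if, for some $N$, every feasible member has a $1/N$-integral optimal solution.

The *basic relaxation* (BLP) has a cluster for each variable, a cluster for the argument list of each term, and an arc for each argument. We write $\mathrm{BLP}(\mathcal I)$ for its value. Each fixed level of the Sherali–Adams hierarchy, as defined in [23], is also a cluster relaxation of bounded width.

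**Theorem 5** ([14]). *If $\mathrm{BLP}(\mathcal I)$ equals the optimum of $\mathcal I$ for all instances of $\mathsf{VCSP}(\Gamma)$, then $\Gamma$ has a fractional polymorphism supported on commutative binary operations.*

By an *algebra* we always mean a finite non-empty set with one cyclic operation $w$, of a fixed arity $n$, that is idempotent: $w(x,\dots,x)=x$. A *term operation* is a composition of $w$ and projections. By idempotence, singletons and congruence classes are subalgebras. An algebra is *simple* if it has exactly two congruences. A subalgebra of a product is *subdirect* if it projects onto every factor.

A subalgebra $B$ *absorbs* $A$ if some term operation takes a value in $B$ whenever all but at most one of its arguments lie in $B$. Images and preimages of $B$ under surjective homomorphisms are absorbing with respect to the same term operation. An algebra is *absorption-free* if no proper subalgebra absorbs it.

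**Theorem 6** (Absorption Theorem [2]). *Let $A,B$ be absorption-free algebras and let $R$ be a subdirect subalgebra of $A\times B$. If $R$ is connected as a bipartite graph, then $R=A\times B$.*

An algebra is *abelian* if, for all term operations $g$, elements $a,b$ and tuples $\mathbf y,\mathbf z$,
$$g(a,\mathbf y)=g(a,\mathbf z)\quad\Longrightarrow\quad g(b,\mathbf y)=g(b,\mathbf z).$$
This property passes to subalgebras and products.

**Theorem 7** ([11]; see also [5]). *Every abelian algebra carries an abelian group structure in which $x-y+z$ is a term operation, and every term operation has the form $\sum_i r_i(x_i)$ for group endomorphisms $r_i$.*

Finally, for an $m$-ary operation $g$ and a map $\tau:\{1,\dots,m\}\to\{1,\dots,k\}$, put $g^\tau(x_1,\dots,x_k)=g(x_{\tau(1)},\dots,x_{\tau(m)})$.

**Theorem 8** ([6, 2]). *If a clone on a finite set has no cyclic operation, then one can assign to each $m$-ary member $g$ an index $\xi(g)\in\{1,\dots,m\}$ so that $\xi(g^\tau)=\tau(\xi(g))$ for all $g$ and $\tau$.*

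# 3 Our results

The main theorem bounds denominators independently of the instance and of the numerical values of the costs.

**Theorem 9.** *Suppose that $\Gamma$ satisfies the cyclic condition. Let $r\ge1$, and put*
$$K=|D|^r,\qquad N=\big((2^K)!\,K!\big)^{2K}.$$
*Then every feasible cluster relaxation of width at most $r$ of an instance of $\mathsf{VCSP}(\Gamma)$ has a $1/N$-integral optimal solution. For fixed $\Gamma$ and $r$, such a solution can be found in polynomial time.*

The theorem asserts that one such optimal solution exists; it does not bound the denominators of every vertex. We have not tried to optimise $N$, but it has to grow with $|D|$, even for the languages of [15].

To see this, take all unary relations and all graphs of permutations, with cost $0$ on the relation and $\infty$ elsewhere. This language admits the MJN multimorphism. Restrict $x$ to $k$ labels and impose $y=x$ and $y=\sigma(x)$, where $\sigma$ permutes these labels cyclically. The only BLP solution is uniform on the $k$ labels. Hence $N$ must be divisible by every $k\le|D|$.

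**Theorem 10.** *Suppose that $\Gamma$ violates the cyclic condition. For every $\ell\ge1$, some instance of $\mathsf{VCSP}(\Gamma)$ has a feasible cluster relaxation of width $|D|^3$, with $O(\ell)$ clusters, in which the common denominator of every rational optimal solution is divisible by $2^{\ell}$.*

Together these give a description of the tractable languages that mentions no operations.

**Corollary 11.** *A language satisfies the cyclic condition if and only if, for every $r$, its cluster relaxations of width at most $r$ have bounded fractionality. If $\mathrm P\ne\mathrm{NP}$, these are exactly the tractable languages.*

An *$N$-fold cover* of an instance has $N$ copies of every variable and every term. For each argument of a term, the copies of the term are matched bijectively with the copies of the variable. The BLP value is known to be the minimum normalised optimum over covers of all degrees; see for example [24]. For a tractable language, one degree suffices.

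**Corollary 12.** *If $\Gamma$ satisfies the cyclic condition, there is an $N$ such that, for every instance $\mathcal I$, the least optimum of an $N$-fold cover of $\mathcal I$ is $N\cdot\mathrm{BLP}(\mathcal I)$.*

*Proof.* Averaging a labelling of a cover over the copies gives a BLP solution. Conversely, take a $1/N$-integral optimal solution. List $N$ labels for each variable and $N$ tuples for each term, with the prescribed frequencies. The marginal constraints allow us to match copies carrying equal labels. ∎

The basic relaxation alone can have bounded fractionality for an NP-hard language, as vertex cover shows. Our last theorem says that this too is always explained by tractability.

For distributions $\lambda_1,\dots,\lambda_m$ on $D$, let $f^-(\lambda_1,\dots,\lambda_m)$ be the least expected value of $f$ over distributions on $\operatorname{dom}f$ with these marginals, or $\infty$ if there is none. A *discrete relaxation* of $\Gamma$ is a language $\{\hat f:f\in\Gamma\}$ on a finite set $E$, together with a map $\iota:D\to E$ and a map $\rho$ from $E$ to rational distributions on $D$, such that
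$$\hat f(\iota(x))\le f(x),\qquad \hat f(y)\ge f^-(\rho(y))$$
for all tuples $x$ and $y$. This is a variant of the notion in [12].

**Theorem 13.** *The basic relaxations of instances of $\mathsf{VCSP}(\Gamma)$ have bounded fractionality if and only if $\Gamma$ has a discrete relaxation that satisfies the cyclic condition.*

# 4 Algorithm

The algorithm first turns the set of optimal solutions into a feasibility problem on algebras. It then shrinks all domains to single elements in a bounded number of rounds, at the price of making a bounded number of copies of each node. The output is an average over these copies.

**Definition 14.** *A* system *consists of a finite directed multigraph, an algebra $A_u$ for each node $u$, and a surjective homomorphism $\pi_e:A_u\to A_v$ for each arc $e:u\to v$. A* fractional solution *consists of distributions $\lambda_u$ on $A_u$ such that $\pi_e$ maps $\lambda_u$ to $\lambda_v$ for every arc.*

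Walks may traverse arcs in either direction. A *realisation* of a walk through $u_0,\dots,u_L$ is a sequence of elements $a_j\in A_{u_j}$ such that, at each step, the element at the tail of the arc is mapped to the element at its head. By surjectivity, every realisation of part of a walk extends to the whole walk. Term operations, applied position by position, preserve realisations.

We write $S+p$ for the set of last elements of realisations of $p$ that start in $S$, and we abbreviate $\{a\}+p$ to $a+p$. Concatenation of walks is written additively, so $kp$ is a closed walk $p$ repeated $k$ times.

Let $p$ be a closed walk at $u$. Its *value graph* has vertices $(v,c)$, with $v$ on $p$ and $c\in A_v$. It joins $(v,c)$ to $(v',\pi_e(c))$ for every arc $e:v\to v'$ used by $p$. Write $a\approx_p b$ if $(u,a)$ and $(u,b)$ are connected in this graph. A system is

- *reversible* if, for every closed walk $p$, the condition $b\in a+p$ implies $a\in b+kp$ for some $k\ge1$;
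- *Prague* if, for every closed walk $p$, the condition $a\approx_p b$ implies $b\in a+kp$ for all sufficiently large $k$.

Every Prague system is reversible.

### Stage 1: From optimal solutions to a system

Let $Y_u$ be the set of labellings of cluster $u$ that have positive probability in some optimal solution. Compute these sets by linear programming.

**Lemma 15.** *There are algebras $A_u\subseteq Y_u$ that form a reversible system with the restriction maps on the arcs. Every fractional solution of this system is an optimal solution of the relaxation.*

All these algebras have at most $K$ elements, and later steps only replace algebras by subalgebras.

### Stage 2: Shrinking the domains

We use three operations.

**Covering.** Identify each $A_u$ with a subset of $\{1,\dots,K\}$, and let $\Omega$ be the power set of $\{1,\dots,K\}$. For an arc $e:u\to v$, the map $S\mapsto\pi_e^{-1}(S)$ is injective on subsets of $A_v$. Extend it to a permutation $\sigma_e$ of $\Omega$. The new system has a node $(u,\gamma)$, with algebra $A_u$, for every permutation $\gamma$ of $\Omega$. For each $e$ and $\gamma$ it has an arc $(u,\sigma_e\gamma)\to(v,\gamma)$ with map $\pi_e$.

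**Lemma 16.** *Covering a reversible system gives a Prague system.*

**Reducing.** This operation removes elements without making copies.

**Lemma 17.** *Suppose that a Prague system has an algebra that is not absorption-free. Then there are subalgebras $B_u\subseteq A_u$, at least one of them proper, on which the maps $\pi_e$ restrict to a Prague system.*

**Splitting.** Suppose that all $A_u$ are absorption-free. Choose congruences $\mu_u$ by one of the following rules, using the same rule at every node.

- *Abelian rule:* $\mu_u$ is the intersection of all congruences with abelian quotient.
- *Non-abelian rule:* $\mu_u$ is the intersection of all congruences with simple non-abelian quotient. If there are none, $\mu_u$ is the full relation.

Put $\bar A_u=A_u/\mu_u$. Under either rule $\mu_u\subseteq\pi_e^{-1}(\mu_v)$ for every arc $e:u\to v$, so $\pi_e$ induces a surjective homomorphism $\bar\pi_e:\bar A_u\to\bar A_v$. The *split system* has a node $(u,\alpha)$ for each class $\alpha\in\bar A_u$, and the algebra at this node is $\alpha$ itself. Its arcs are $(u,\alpha)\to(v,\bar\pi_e(\alpha))$, with the restrictions of $\pi_e$.

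**Lemma 18.** *For a Prague system of absorption-free algebras, both rules have the following properties.*

*(a) All fibres of each map $\bar\pi_e$ have the same size.*

*(b) The map $\pi_e$ takes each class $\alpha$ onto the class $\bar\pi_e(\alpha)$. Thus the split system is a system.*

*(c) The split system is reversible.*

The stage runs as follows.

---

1: **for** $j=1,\dots,2K$ **do**

2: &emsp;cover the current system

3: &emsp;**while** some algebra is not absorption-free, reduce by Lemma 17

4: &emsp;split by the abelian rule if $j$ is odd, and by the non-abelian rule otherwise

5: **end for**

---

By Lemmas 15–18, the system is reversible at the start of each round and Prague after lines 2 and 3. So every step is defined.

Follow a node through two consecutive rounds, choosing any of its copies. If its algebra $A$ does not shrink, then neither rule splits $A$. Hence $A$ has no simple quotient, abelian or otherwise, and so $|A|=1$. After $2K$ rounds every algebra is therefore a singleton.

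### Stage 3: Averaging over the copies

The final system has a unique fractional solution, and it is integral. We carry it back through the operations in reverse order.

- A fractional solution of a reduced system is already a fractional solution of the previous system.
- For a cover, let $\lambda_u$ be the average of the $(2^K)!$ distributions $\lambda_{(u,\gamma)}$. This is a fractional solution because $\gamma\mapsto\sigma_e\gamma$ is a bijection.
- For a split, let $\lambda_u$ be the average of the distributions $\lambda_{(u,\alpha)}$ over $\alpha\in\bar A_u$. This is a fractional solution by Lemma 18(a), and $|\bar A_u|$ divides $K!$.

Each round multiplies the common denominator by a divisor of $(2^K)!\,K!$. We obtain a $1/N$-integral fractional solution of the initial system, which is optimal by Lemma 15.

For fixed $\Gamma$ and $r$, each round enlarges the system by a constant factor. Only finitely many algebras can occur, so their congruences and absorbing subalgebras can be tabulated. Each reduction removes an element and is found by a graph search (Section 5.3). The running time is therefore polynomial, and Theorem 9 follows from the four lemmas.

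# 5 Algorithm's correctness

We begin with two facts about absorption-free algebras.

**Proposition 19.** *Quotients and finite products of absorption-free algebras are absorption-free. If $A$ and $S$ are absorption-free and $S$ is simple, then a subdirect subalgebra of $A\times S$ is either the whole product or the graph of a homomorphism $A\to S$.*

*Proof.* For quotients, take the preimage of an absorbing subalgebra. If $B$ absorbs $A_1\times A_2$, its projection absorbs $A_1$ and so equals $A_1$. By idempotence, each fibre of $B$ over an element of $A_1$ absorbs $A_2$, and so equals $A_2$.

For the last claim, connectivity in the bipartite graph defines a congruence on $S$. If this congruence is full, apply Theorem 6. Otherwise it is trivial, and each element of $A$ has exactly one neighbour. ∎

**Proposition 20.** *Let $A,S_1,\dots,S_k$ be absorption-free, with each $S_i$ simple and non-abelian. Let $R$ be a subalgebra of $A\times S_1\times\dots\times S_k$ that projects onto the product of any two factors. Then $R$ is the whole product.*

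*Proof.* We use induction on $k$; the case $k=1$ is the hypothesis. Let $k\ge2$ and $X=A\times S_1\times\dots\times S_{k-2}$. By induction, $R$ projects onto $X\times S_{k-1}$ and onto $X\times S_k$.

Suppose that $R$ is not the whole product. By Proposition 19, it is the graph of a homomorphism $\varphi:X\times S_{k-1}\to S_k$, and also the graph of a homomorphism $X\times S_k\to S_{k-1}$. So every $\varphi(x,\cdot)$ is a bijection. Fix $x_0\in X$ and identify $S_{k-1}$ with $S_k$ through the isomorphism $\varphi(x_0,\cdot)$.

Given $a,b\in S_k$, the hypothesis on the last two factors provides an $x$ with $\varphi(x,a)=b$. For every term operation $g$ and tuple $\mathbf y$,
$$g(b,\mathbf y)=\varphi\big(g(x,x_0,\dots,x_0),\,g(a,\mathbf y)\big).$$
Hence $g(a,\mathbf y)=g(a,\mathbf z)$ implies $g(b,\mathbf y)=g(b,\mathbf z)$. Thus $S_k$ is abelian, a contradiction. ∎

We also use this proposition with $|A|=1$.

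### 5.1 Proof of Lemma 15

Averaging optimal solutions gives an optimal solution $\lambda^*$ with supports exactly $Y_u$. Every feasible $\lambda$ supported within these sets is optimal. Indeed, $\lambda^*+\delta(\lambda^*-\lambda)$ is feasible for small $\delta>0$, so $\lambda$ cannot cost more than $\lambda^*$.

Let $\omega$ be an $m$-ary fractional polymorphism. At each cluster, take the distribution of $g(x^1,\dots,x^m)$, where $g\sim\omega$ and $x^1,\dots,x^m\sim\lambda_u^*$ are independent. These distributions satisfy the marginal constraints and cost no more than $\lambda^*$. So they form an optimal solution, and their supports lie in $Y_u$. Consequently every operation in $\operatorname{supp}(\Gamma)$ preserves every $Y_u$.

We next make the cyclic operation idempotent. Choose a unary $h\in\operatorname{supp}(\Gamma)$ with smallest possible image $D'$. Replacing $h$ by a power, assume that it fixes $D'$ pointwise. Let $w_0\in\operatorname{supp}(\Gamma)$ be cyclic, and put
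$$\psi(x)=h\big(w_0(h(x),\dots,h(x))\big).$$
By minimality $\psi$ has image $D'$. Since $\psi=\psi\circ h$, it permutes $D'$. Choose $s\ge1$ so that $\psi^s$ fixes $D'$ pointwise. Then $w=\psi^{s-1}\circ h\circ w_0$ lies in $\operatorname{supp}(\Gamma)$, is cyclic, takes values in $D'$, and is idempotent on $D'$.

Put $A_u=h(Y_u)$. This is the set of members of $Y_u$ with all labels in $D'$, so it is an algebra under $w$. The image of $\lambda^*$ under $h$ is a feasible solution $\lambda$ with supports exactly $A_u$. Hence the restriction maps are surjective homomorphisms between these algebras. Every fractional solution of the resulting system is optimal by the first paragraph.

To prove reversibility, let $p$ be a closed walk at $u$. Follow it randomly: apply $\pi_e$ at a forward step, and sample from the conditional distribution of $\lambda$ at a backward step. One traversal defines a Markov chain on $A_u$, whose possible transitions from $a$ are exactly the elements of $a+p$. The distribution $\lambda_u$ is stationary and everywhere positive, so no state is transient. This is reversibility. ∎

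### 5.2 Proof of Lemma 16

A closed walk in the cover projects to a closed walk with the same realisations. So the cover is reversible.

Let $p$ be a closed walk in the cover, and let $a$ be an element at its first node. By reversibility, $a\in a+kp$ for some $k\ge1$. The sets $a+jkp$ increase with $j$. They stabilise at a set $S=a+k'p$ with $a\in S$ and $S+kp=S$. Let $S_0=S,S_1,\dots$ be the images of $S$ after successive steps of $kp$.

We claim that, at each step, the set at the tail of the arc is the preimage of the set at its head. This is immediate for a backward step. At a forward step we have $S_{j+1}=\pi_e(S_j)$. Suppose that some $c\notin S_j$ has $\pi_e(c)\in S_{j+1}$, and extend the pair $(c,\pi_e(c))$ to a realisation of $kp$. This realisation starts outside $S$ and ends in $S$. By reversibility its first element lies in $S+jkp=S$ for some $j$, a contradiction.

Thus, on an arc $(u,\sigma_e\gamma)\to(v,\gamma)$, the set at the tail is obtained by applying $\sigma_e$ to the set at the head. If $\gamma_j$ is the second component of the $j$-th node, it follows that $\gamma_j^{-1}(S_j)$ is independent of $j$. In particular, $S_j$ depends only on the node of the cover at position $j$.

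This gives $S+p=S$, so $a+k''p=S$ for all $k''\ge k'$. By the claim, the sets $S_j$ also form a union of components of the value graph. Hence $S$ contains every $b$ with $a\approx_p b$. ∎

### 5.3 Proof of Lemma 17

Consider the pairs $(u,B)$ in which $B$ is a proper absorbing subalgebra of $A_u$. Draw an arrow from $(u,B)$ to $(v,B')$ if $B'$ is the image of $B$ after one step from $u$ to $v$. Choose a strongly connected component $\mathcal K$ with no outgoing arrows. All sets in $\mathcal K$ absorb with respect to one term operation $g$, of arity $m$ say.

Each node occurs at most once in $\mathcal K$. Indeed, suppose that $B+p=B'$ and $B'+q=B$ for closed walks $p,q$ at $u$. For $b\in B'$ choose $a\in B$ with $b\in a+p$. Then $a\approx_{p+q}b$, so $b\in B+k(p+q)=B$ for large $k$. Thus $B'\subseteq B$, and the reverse inclusion is symmetric.

Let $B_u$ be the set of $\mathcal K$ at $u$ if there is one, and let $B_u=A_u$ otherwise. Consider an arc $e:u\to v$. If $v$ occurs in $\mathcal K$, then $B_u=\pi_e^{-1}(B_v)$, because no arrow leaves $\mathcal K$. If $v$ does not occur, then $\pi_e(B_u)=A_v$ for the same reason. In both cases $\pi_e(B_u)=B_v$, so we have a system.

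Suppose that $a\approx_p b$ in this reduced system. Choose $k_0$ so that, in the original system, the Prague property for $p$ holds for all pairs and all $k\ge k_0$. For $k\ge mk_0$, divide $kp$ into $m$ blocks, each made of at least $k_0$ copies of $p$. In the reduced system, choose a realisation $X$ of $kp$ starting at $a$ and a realisation $Y$ ending at $b$.

Let $Z_i$ follow $X$ up to the start of block $i$, and follow $Y$ from the end of that block. The two elements to be joined are $\approx_p$-equivalent, so we can fill block $i$ with a realisation in the original system. Each $Z_i$ runs from $a$ to $b$. At any position, at most one $Z_i$ lies outside the reduced algebra. Therefore $g(Z_1,\dots,Z_m)$ is a realisation from $a$ to $b$ in the reduced system. ∎

### 5.4 Proof of Lemma 18 for the abelian rule

Each $\bar A_u$ is abelian. Give it the group structure of Theorem 7. Since $w$ is cyclic and idempotent, it acts as $r(x_1+\dots+x_n)$, where $r$ is the inverse of multiplication by $n$. In particular, $r$ maps every subgroup onto itself.

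Applying Theorem 7 to the product of all the $\bar A_u$ gives one term operation $d$ that satisfies
$$d(x,y,y)=x=d(y,y,x)\qquad\text{on every }\bar A_u.\tag{1}$$
Since $d$ is linear on $\bar A_u$, these identities force $d(x,y,z)=x-y+z$ there.

**Part (a).** The map $\bar\pi_e$ is surjective and preserves $x-y+z$. Its fibres are therefore cosets of one subgroup.

**Part (b).** Fix an arc $e:u\to v$. For $c\in A_v$, let $R(c)\subseteq\bar A_u$ be the set of classes that meet $\pi_e^{-1}(c)$. It is a subalgebra, so it is a coset of a subgroup $H_c$. The inclusion
$$w(R(c_1),\dots,R(c_n))\subseteq R(w(c_1,\dots,c_n))$$
implies
$$H_{c_1}+\dots+H_{c_n}\subseteq H_{w(c_1,\dots,c_n)}.\tag{2}$$

By (2), the elements $c$ with $|H_c|$ maximum form an absorbing subalgebra of $A_v$. Hence all $H_c$ have the same size. Using (2) again, they are all equal to one subgroup $H$.

The map $c\mapsto R(c)$ is now a homomorphism onto the abelian algebra $\bar A_u/H$. It is therefore constant on the classes of $\mu_v$. Given $\alpha\in\bar A_u$ and $c\in\bar\pi_e(\alpha)$, choose $a\in\alpha$. Then $\alpha\in R(\pi_e(a))=R(c)$, so $c$ has a preimage in $\alpha$.

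**Part (c).** Let $\hat p$ be a closed walk in the split system, lying over the walk $p$, and let $b\in a+\hat p$. Consider the digraph with an edge from $x$ to each element of $x+\hat p$. Every vertex has a successor and a predecessor. So the edge $(a,b)$ extends to a two-way infinite walk that is eventually periodic in both directions.

Go far enough along this walk in each direction. We obtain elements $c',c$ and an integer $k$ such that $a$ is reachable from $c'$, the element $c$ is reachable from $b$, and
$$c\in c+k\hat p,\qquad c'\in c'+k\hat p,\qquad c\in c'+k\hat p.$$
It suffices to show that $c'$ is reachable from $c$.

The unsplit system is reversible. After replacing $k$ by a multiple, which preserves the three conditions above, we may also assume that $c'\in c+kp$. We thus have four realisations of $kp$:
$$X:c\to c,\qquad Y:c'\to c',\qquad Z:c'\to c,\qquad W:c\to c'.$$
The first three pass through the classes prescribed by $k\hat p$. The fourth may pass through other classes.

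By (1), all three of the following realisations pass through the prescribed classes:
$$\begin{aligned}
d(X,W,W)&:\ c\to d(c,c',c'),\\
d(X,Z,Y)&:\ d(c,c',c')\to d(c,c,c'),\\
d(W,W,Y)&:\ d(c,c,c')\to c'.
\end{aligned}$$
Their concatenation shows that $c'\in c+3k\hat p$. ∎

### 5.5 Proof of Lemma 18 for the non-abelian rule

Let $\Sigma_u$ be the set of congruences of $A_u$ with simple non-abelian quotient. For distinct $\theta,\theta'\in\Sigma_u$, Proposition 19 shows that $A_u$ maps onto $A_u/\theta\times A_u/\theta'$. By Proposition 20,
$$\bar A_u\cong\prod_{\theta\in\Sigma_u}A_u/\theta.\tag{3}$$

**Parts (a) and (b).** For an arc $e:u\to v$, taking preimages embeds $\Sigma_v$ in $\Sigma_u$, with isomorphisms between the corresponding quotients. Under (3), the map $\bar\pi_e$ is the projection onto these coordinates. This proves (a).

Let $\theta$ be one of the remaining members of $\Sigma_u$. The map $A_u\to A_u/\theta$ does not factor through $\pi_e$. So $A_u$ maps onto $A_v\times A_u/\theta$, by Proposition 19. By Proposition 20, $A_u$ maps onto the product of $A_v$ with all the remaining quotients. This is (b).

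**Part (c).** Let $\hat p$ be a closed walk over $p$, and let $b\in a+\hat p$. Choose $k_0$ so that the Prague property for $p$ holds for all pairs and all $k\ge k_0$. Let $u_0,\dots,u_L$ be the nodes of $3k_0p$, and let $\beta=(\beta_0,\dots,\beta_L)$ be the classes prescribed by $3k_0\hat p$. We shall find a realisation from $b$ to $a$ with class sequence $\beta$.

Consider the pairs $(j,\theta)$ with $\theta\in\Sigma_{u_j}$. Join two pairs at consecutive positions if one congruence is the preimage of the other along the arc traversed. The components of this graph are paths, which we call *threads*. Along a thread, the simple quotients are identified by isomorphisms.

By (3), a class sequence compatible with the maps $\bar\pi_e$ amounts to an arbitrary choice of one value for each thread. Call a thread *inner* if it contains neither position $0$ nor position $L$. Choose a representative position on each inner thread.

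The realisations of $3k_0p$ from $b$ to $a$ form an algebra $\mathcal R$, which is non-empty by the Prague property. Reading off the values of the inner threads maps $\mathcal R$ homomorphically into a product of simple, non-abelian, absorption-free algebras.

We claim that any values on at most two inner threads are attained. Change $\beta$ to have those values on those threads, and call the resulting class sequence $\alpha$. Its first and last classes are unchanged. By (b), there are realisations $X$ and $Y$ with class sequence $\alpha$ such that $X$ starts at $b$ and $Y$ ends at $a$.

Divide the walk into three blocks, each equal to $k_0p$. Some block has neither representative position in its interior. Follow $X$ up to that block, cross it using the Prague property, and then follow $Y$. This member of $\mathcal R$ has the required values, proving the claim.

By Proposition 20, some member of $\mathcal R$ agrees with $\beta$ on all inner threads. It agrees with $\beta$ on the other threads too, since their values are determined by $b\in\beta_0$ or by $a\in\beta_L$. Hence $a\in b+3k_0\hat p$. ∎

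# 6 Unbounded denominators and the basic relaxation

### 6.1 Proof of Theorem 10

We first build a gadget on the variable set $D^3$, whose labellings are the ternary operations on $D$. Let $J$ be the set of tuples $j=(f,x^1,x^2,x^3)$ with $f\in\Gamma$ and $x^1,x^2,x^3\in\operatorname{dom}f$. For a ternary polymorphism $g$, put
$$\Delta_j(g)=f(g(x^1,x^2,x^3))-\tfrac13\big(f(x^1)+f(x^2)+f(x^3)\big).$$

Suppose that $g_0$ is a ternary polymorphism outside $\operatorname{supp}(\Gamma)$. Then no non-negative vector $\omega$ with $\omega(g_0)>0$ satisfies $\sum_g\omega(g)\Delta_j(g)\le0$ for all $j$. By Farkas' lemma, some non-negative rational combination of the $\Delta_j$ is non-negative on all ternary polymorphisms and positive at $g_0$.

Summing over $g_0$ and scaling, we obtain non-negative integers $y_j$ such that $c=\sum_jy_j\Delta_j$ is non-negative on ternary polymorphisms and positive outside $\operatorname{supp}(\Gamma)$. Each $\Delta_j$ sums to zero over the three projections, so $c$ vanishes on them.

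The gadget contains $My_j+1$ copies of the term $f(g(x^1,x^2,x^3))$ for each $j$, where the integer $M$ is chosen below. Its cost is infinite unless $g$ is a polymorphism. On polymorphisms it is $Mc(g)+c_0(g)$ plus a constant, where $c_0$ does not depend on $M$.

Now consider the following equations in unknowns from $[0,1]$, where $\bar z$ stands for $1-z$:
$$a_0+s_0+t_0=1,\qquad \bar a_0+s_0+t_0=1,$$
$$a_i+s_i+t_i=1,\qquad b_i+s_i+t_i=1,\qquad a_i+b_i+\bar a_{i-1}=1\qquad(1\le i\le\ell).\tag{4}$$
They force $a_0=1/2$ and $a_i=b_i=a_{i-1}/2$. They have a solution with $s_i=1-a_i$ and $t_i=0$. Each equation is a sum of three *literals*, of the form $z$ or $\bar z$, on three distinct unknowns.

For each unknown $z$, create a cluster of variables $z[x,y]$ with $x,y\in D$. The variables $z[x,x]$ are shared by all unknowns, and the others are new. Put $\bar z[x,y]=z[y,x]$. For each equation $C$ with literals $l_1,l_2,l_3$, create a cluster of variables $C[x,y,y']$ with $x,y,y'\in D$, where
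$$C[x,y,y]=l_1[x,y],\qquad C[y,x,y]=l_2[x,y],\qquad C[y,y,x]=l_3[x,y].$$
Variables indexed by three distinct labels are new. This cluster has $|D|^3$ distinct variables. Assign a copy of the gadget to it, and add arcs to the clusters of its three unknowns.

A solution of (4) gives a feasible solution of this relaxation. Label $C$ by the $i$-th ternary projection with probability $l_i$. Label $z$ by the first binary projection with probability $z$, and by the second with probability $1-z$. In this solution the total expected value of $c$ is zero.

The feasible polytope does not depend on $M$ and has finitely many vertices. For sufficiently large $M$, every optimal solution therefore minimises the total expected value of $c$. Hence every optimal solution labels all equation clusters by members of $\operatorname{supp}(\Gamma)$. Since $\operatorname{supp}(\Gamma)$ is a clone, the same holds for the clusters of the unknowns.

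Take $\xi$ from Theorem 8. Given an optimal solution, assign to $z$ the probability that the operation labelling its cluster has index $1$. Transposing a binary operation exchanges the indices $1$ and $2$, so this assignment treats $\bar z$ correctly. If $C$ is labelled by $g$, the binary operation induced on $l_i$ has index $1$ exactly when $\xi(g)=i$. The assigned probabilities thus solve (4).

In particular, some sum of probabilities in the optimal solution equals $a_\ell=2^{-\ell-1}$. Its common denominator is therefore divisible by $2^\ell$. ∎

### 6.2 Proof of Theorem 13

Given a discrete relaxation, let $\hat{\mathcal I}$ be obtained from $\mathcal I$ by replacing each $f$ with $\hat f$. Applying $\iota$ to a BLP solution shows that $\mathrm{BLP}(\hat{\mathcal I})\le\mathrm{BLP}(\mathcal I)$.

For each $f\in\Gamma$ and $y\in\operatorname{dom}\hat f$, fix a rational distribution attaining $f^-(\rho(y))$. Let $N_0$ be a common denominator of these finitely many distributions and of the values of $\rho$. Substituting them for tuples and labels turns a BLP solution of $\hat{\mathcal I}$ into one of $\mathcal I$ with no larger cost. Hence
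$$\mathrm{BLP}(\hat{\mathcal I})=\mathrm{BLP}(\mathcal I).\tag{5}$$
Moreover, the substitution turns a $1/N$-integral optimal solution into a $1/(NN_0)$-integral one. If the discrete relaxation satisfies the cyclic condition, Theorem 9 now gives bounded fractionality for $\Gamma$.

Conversely, suppose that every feasible basic relaxation over $\Gamma$ has a $1/N$-integral optimal solution. Let $E$ be the set of $1/N$-integral distributions on $D$. Let $\iota$ send labels to point masses, let $\rho$ be the identity, and let $\hat f$ be the restriction of $f^-$ to $E$. This is a discrete relaxation.

By the assumption, the optimum of $\hat{\mathcal I}$ is $\mathrm{BLP}(\mathcal I)$, which equals $\mathrm{BLP}(\hat{\mathcal I})$ by (5). So the basic relaxation is exact for the new language. By Theorem 5, its support contains a commutative binary operation, which is cyclic. ∎
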